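# Classical versions of $q$-Gaussian processes beyond the Markov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bożejko, Kümmerer and Speicher proved that $q$-Gaussian Markov processes have classical versions, and they left the non-Markovian case open. We extend their theorem to a whole neighbourhood of every Markov correlation which stays away from $\pm1$, with a radius independent of the time set and with the optimal rate of decay. For $0\le q<1$ we find a necessary and sufficient condition for a negatively correlated process to have a classical version, and we show that it then passes to all processes with smaller correlations. For a negatively correlated stationary sequence, $\sum(n+1)|c(n)|\le 1/(8\mathrm e)$ is sufficient and $\sum(n+1)|c(n)|\le4$ is necessary, for all $-1<q<1$.

## Introduction

Frisch and Bourret [FB] asked which $q$-Gaussian processes have the time-ordered moments of a classical process. The operators were constructed in [BSp]. The basic positive answer is the theorem of Bożejko, Kümmerer and Speicher [BKS, Cor. 4.5]: a $q$-Gaussian Markov process has a classical version. The non-Markovian case is their Open Problem 4.12.1.

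The related existence results known to us, such as [Bia, BW], also rest on the Markov property. In the other direction, Bryc [Bry] derived an inequality of Bell type which excludes certain triples of $q$-Gaussian variables. The failure of positivity for three variables is also studied in [Sza].

For a fixed finite set of times, small perturbations of a non-degenerate Markov covariance are harmless by continuity. The problem is to control all finite sets at once, and here there are obstructions of a collective nature.

We normalize the variances to $1$ and write $c_{ij}$, $i<j$, for the correlations. The relevant size of $c$ is the total correlation passing over one instant,
$$\|c\|:=\sup_k\sum_{i<j,\ i\le k\le j}|c_{ij}|.$$
For a stationary sequence this is $\sum_{n\ge1}(n+1)|c(n)|$. Our results are as follows.

**(A)** For $-1<q<1$ and $\theta<1$ there is a $\delta>0$ with the following property. If $\rho$ is a Markov correlation with $|\rho_{ij}|\le\theta$ and $\|c-\rho\|\le\delta$, then the process with correlation $c$ has a classical version (Theorem 4.1). The summability required by this norm cannot be weakened (Corollary 4.4).

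**(B)** Let $0\le q<1$ and $w_{ij}\ge0$. The process with correlation $-w$ has a classical version if and only if certain explicit functions of one variable have no zero in $[0,1)$. In this case every $c$ with $|c_{ij}|\le w_{ij}$ has a classical version, for every parameter in $[-q,q]$ (Theorem 2.2).

**(C)** For all $-1<q<1$, the existence of a classical version for negative correlations is decided, up to a constant factor, by the polynomials counting non-crossing matchings (Theorem 3.3). For stationary sequences this gives the two bounds of the abstract (Theorem 3.4).

For example, the free moving average of order one has a classical version exactly if $|c(1)|\le3-2\sqrt2$. Fractional $q$-Gaussian noise with Hurst index below $1/2$ never has one. We do not obtain a characterization for arbitrary signs of the correlations.

The idea behind (B) and (C) is to read the joint density as the partition function of a gas of chords, in which every crossing costs a factor $q$. The principle that negative fugacities are the worst case for a repulsive gas is taken from Shearer [She] and Scott and Sokal [SS]. The norm $\|c\|$ is the analogue of Ruelle's condition for one-dimensional lattice gases [Rue].

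Sect. 1 provides the formula for the densities. Sects. 2, 3 and 4 contain the proofs of (B), (C) and (A), respectively. Examples are collected in Sect. 5.

## 1. Preliminaries on time-ordered distributions

Let $-1<q<1$. We use the notation of [BKS] for the $q$-Fock space $\mathcal F_q(\mathcal H)$, the operators $a(f)$, $a^*(f)$, $\omega(f)=a(f)+a^*(f)$, and the contraction $\mathcal F_q(A)$ induced by a contraction $A$. We write $[n]!=(q;q)_n/(1-q)^n$ and put $0^0=1$.

The $q$-Hermite polynomials $H_n$ are orthogonal, with square norm $[n]!$, for a probability measure $\nu_q$ with support $[-L,L]$, where $L=2/\sqrt{1-q}$. We need the following standard facts; see [BKS, 1.10, 2.8, 2.9] and [GR].

For a unit vector $f$ and for $x=L\cos\varphi$,
$$\frac{H_n(\omega(f))}{[n]!}=\sum_{k+l=n}\frac{a^*(f)^ka(f)^l}{[k]!\,[l]!},\qquad \frac{H_n(x)}{[n]!}=(1-q)^{-n/2}\sum_{k+l=n}\frac{\mathrm e^{\mathrm i(k-l)\varphi}}{[k]!\,[l]!}.\tag{1}$$
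The numbers $(q;q)_n$ lie between two positive constants. Hence on $[-L,L]$
$$|H_n(x)|\le\text{const}\cdot(n+1)(1-q)^{-n/2}.\tag{2}$$
By the product formula of Rogers, the kernel
$$p_r(x,y)=\sum_n \frac{r^n}{[n]!}H_n(x)H_n(y)$$
is continuous and strictly positive for $-1<r<1$ and $x,y\in[-L,L]$.

Let $T$ be a linearly ordered set. A *chord* is a pair $i<j$ in $T$. Two chords $(i,j)$ and $(k,l)$ *cross* if $i<k<j<l$ or $k<i<l<j$. Let $c$ be a function on the chords with values in $[-1,1]$.

Given a finite $I\subset T$ and $n\in\mathbb N_0^I$, replace each $i\in I$ by a group of $n_i$ consecutive points. Put
$$\mu_I(c;n):=\sum_\pi q^{\mathrm{cr}(\pi)}\prod c_{ij}.$$
Here $\pi$ runs over the pairings of these points with no pair inside a group, and $\mathrm{cr}(\pi)$ is the number of crossings. Each pair joining the groups $i$ and $j$ contributes one factor $c_{ij}$.

If $(X_i)$ is a $q$-Gaussian process with variances $1$ and correlation $c$, then (1) and the $q$-relations give (see also [EP])
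$$\mathrm E\Big[\prod_{i\in I}H_{n_i}(X_i)\Big]=\mu_I(c;n).\tag{3}$$
The product may be taken in increasing or in decreasing order.

**1.1. Definition.** We call $c$ *$q$-classical* if there is a classical process $(\tilde X_i)_{i\in T}$ with values in $[-L,L]$ such that $\prod_{i\in I}H_{n_i}(\tilde X_i)$ has expectation $\mu_I(c;n)$ for all $I$ and $n$.

**1.2. Remarks.** 1) Such a $c$ is the correlation of $(\tilde X_i)$, so the corresponding $q$-Gaussian process exists. By (3), being $q$-classical means that this process has a classical version in the sense of [BKS, Def. 4.1]. To pass from polynomials to bounded Borel functions, approximate the latter in $L^2(\nu_q)$ by polynomials which are uniformly bounded on $[-L,L]$.

2) Measures on a compact cube are determined by their moments. By Kolmogorov's theorem it therefore suffices to consider finite subsets of $T$. By weak compactness, pointwise limits of $q$-classical functions are $q$-classical.

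3) The property is invariant under $c_{ij}\mapsto\epsilon_i\epsilon_jc_{ij}$ with $\epsilon_i=\pm1$.

**1.3. Notations.** 1) For $\max|c_{ij}|<1$ and $x\in[-L,L]^I$ put
$$Z_I(c;x):=\sum_n\mu_I(c;n)\prod_{i\in I}\frac{H_{n_i}(x_i)}{[n_i]!}.$$

2) Let $\hat I$ arise from $I$ by replacing each $i$ by two consecutive points $i^+<i^-$. Let $\mathcal E$ be the set of chords $(i^\pm,j^\pm)$ with $i<j$. Thus four elements of $\mathcal E$ lie over each chord of $I$. For $y\in\mathbb C^{\mathcal E}$ with all $|y_\gamma|<1$ put
$$B_q(y):=\sum_{m\in\mathbb N_0^{\mathcal E}}q^{\mathrm{cr}(m)}\prod_{\gamma\in\mathcal E}\frac{(-y_\gamma)^{m_\gamma}}{(q;q)_{m_\gamma}}.$$
Here $\mathrm{cr}(m)$ is the sum of $m_\gamma m_\eta$ over the unordered pairs of crossing chords.

**1.4. Proposition.** *The series $Z_I$ converges absolutely and uniformly in $x$, and*
$$Z_I(c;x)=\sum_m q^{\mathrm{cr}(m)}\prod_{i<j}\frac{c_{ij}^{m_{ij}}}{[m_{ij}]!}\prod_iH_{\deg_i(m)}(x_i),\tag{4}$$
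*where $m$ runs over the multigraphs without loops on $I$. For $x_i=L\cos\varphi_i$ we also have*
$$Z_I(c;x)=B_q(y),\qquad y_{(i^\epsilon,j^{\epsilon'})}=-c_{ij}\,\mathrm e^{\mathrm i(\epsilon\varphi_i+\epsilon'\varphi_j)}.\tag{5}$$

*Proof.* We count as in [ISV]. A pairing with multigraph $m$ is given by two sets of data:

- for each $i$, a word listing the groups to which the points of group $i$ are joined;
- for each $i<j$, a bijection between two sets of $m_{ij}$ points.

Pairs with no group in common produce $\mathrm{cr}(m)$ crossings. Two pairs having only the group $i$ in common cross exactly if they form an inversion in the word at $i$. For this purpose the letters are ordered as follows: first the times before $i$ in decreasing order, then the times after $i$ in decreasing order. The sum over the words at $i$ is therefore $[n_i]!/\prod_{j\ne i}[m_{ij}]!$. The sum over the bijections for $(i,j)$ is $[m_{ij}]!$. Hence
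$$\frac{\mu_I(c;n)}{\prod_i[n_i]!}=\sum_{\deg(m)=n}q^{\mathrm{cr}(m)}\prod_{i<j}\frac{c_{ij}^{m_{ij}}}{[m_{ij}]!}.\tag{6}$$
This gives (4). The powers of $1-q$ coming from (2) and from $[m_{ij}]!$ cancel, which proves the convergence.

For (5), insert the second formula of (1) into the definition of $Z_I$. In the term with $n_i=k+l$, split the group $i$ into its first $k$ and its last $l$ points. Then apply (6) on $\hat I$, with correlation $0$ between $i^+$ and $i^-$. ∎

**1.5. Proposition.** *The function $c$ is $q$-classical if and only if $Z_I(rc;x)\neq0$ for all finite $I$, all $0\le r<1$ and all $x\in[-L,L]^I$.*

*Proof.* If $c$ is $q$-classical, then $Z_I(rc;x)$ is the expectation of $\prod_ip_{\sqrt r}(x_i,\tilde X_i)$, hence positive.

Conversely, $Z_I(rc;x)$ is real, continuous in $r$, and equal to $1$ at $r=0$. If it has no zero, it is positive. By orthogonality, $Z_I(rc;\cdot)\,\nu_q^{\otimes I}$ is then a probability measure with the moments required for $rc$. Now let $r\to1$. ∎

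## 2. Negative correlations – a comparison theorem

In (5) the point $x$ enters only through phases. So we look for polydiscs on which $B_q$ has no zero. Series of this type occur in the theory of quivers, and the functional equation below is of a kind familiar there, cf. [Rei].

**2.1. Lemma.** *Consider the formal power series $Q_q(y):=B_q(qy)/B_q(y)$.*

*1) Its coefficients are polynomials in $q$ with non-negative coefficients. In particular, $Q_q$ is also defined for $q=1$.*

*2) Let $0\le v_\gamma<1$ and $Q_q(v)<\infty$ for some $q\in[0,1]$. Then $B_{q'}(y)\ne0$ whenever $|y_\gamma|\le v_\gamma$, $|q'|\le q$ and $|q'|<1$.*

*3) Let $N(\gamma)$ be the set of chords crossing $\gamma$, and let $v_\gamma\ge0$. If there are numbers $h_\gamma\ge1$ with $h_\gamma\ge1+v_\gamma\prod_{\eta\in N(\gamma)}h_\eta$, then $Q_1(v)<\infty$.*

*Proof.* 1) For $S\subset\mathcal E$, let $D_S$ multiply the coordinates in $S$ by $q$. From $(1-q^m)/(q;q)_m=1/(q;q)_{m-1}$ we get
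$$B_q(D_{\{\gamma\}}y)-B_q(y)=y_\gamma B_q(D_{N(\gamma)}y).$$
Put $R_\gamma(y):=B_q(D_{\{\gamma\}}y)/B_q(y)$. For $S=\{\eta_1,\dots,\eta_s\}$, telescoping gives
$$\frac{B_q(D_Sy)}{B_q(y)}=\prod_{k=1}^sR_{\eta_k}(D_{\{\eta_1,\dots,\eta_{k-1}\}}y).\tag{7}$$
With $S=N(\gamma)$ this yields
$$R_\gamma(y)=1+y_\gamma\prod_{k=1}^sR_{\eta_k}(D_{\{\eta_1,\dots,\eta_{k-1}\}}y).\tag{8}$$
By induction on the total degree, all coefficients of all $R_\gamma$ are polynomials in $q$ with non-negative coefficients. Now use (7) with $S=\mathcal E$.

2) By 1), $Q_{q'}$ converges absolutely on the polydisc. So $B_{q'}(q'y)=Q_{q'}(y)B_{q'}(y)$ holds there. A zero $y$ would give zeros $(q')^ky$ for all $k$, contradicting $B_{q'}(0)=1$.

3) For $q=1$, equation (8) reads $R_\gamma=1+y_\gamma\prod_{\eta\in N(\gamma)}R_\eta$. Iterate it, starting from $R_\gamma=1$. The iterates increase coefficientwise to the solution, and their values at $v$ stay below $h_\gamma$. Thus $Q_1(v)\le\prod_\gamma h_\gamma$. ∎

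**2.2. Theorem.** *Let $0\le q<1$ and let $w$ be a function on the chords of $T$ with values in $[0,1]$. The following statements are equivalent.*

*a) The function $-w$ is $q$-classical.*

*b) For each finite $I\subset T$, the function*
$$g_I(r):=\sum_m q^{\mathrm{cr}(m)}\prod_{i<j}\frac{(-rw_{ij})^{m_{ij}}}{(q;q)_{m_{ij}}}\prod_{i\in I}G_{\deg_i(m)},\qquad G_n:=\sum_{k=0}^n\binom nk_q,$$
*has no zero in $[0,1)$.*

*c) Every $c$ with $|c_{ij}|\le w_{ij}$ is $q'$-classical for every $q'\in[-q,q]$.*

*Proof.* Extend $w$ to $\mathcal E$ by giving the value $w_{ij}$ to the four chords over $(i,j)$. By (1), (4) and (5),
$$g_I(r)=Z_I(-rw;L,\dots,L)=B_q(rw).$$
Hence a) implies b) by Prop. 1.5. Clearly c) implies a).

Assume b). The function $Q_q(rw)=g_I(qr)/g_I(r)$ is meromorphic in $|r|<1$ and has no pole on $[0,1)$. Its Taylor coefficients are non-negative. By Pringsheim's theorem, its radius of convergence is at least $1$.

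Thus part 2) of the lemma applies to $v=rw$ for each $r<1$. By (5), the function $Z_I(rc;x)$ formed with $q'$ does not vanish. Prop. 1.5 gives c). ∎

**2.3. Corollary.** *If $\|c\|\le1/(8\mathrm e)$, then $c$ is $q$-classical for all $-1<q<1$.*

*Proof.* Let $v_\gamma=|c_{ij}|$ for $\gamma$ over $(i,j)$, and put $h_\gamma=1+\mathrm e\,v_\gamma$. A chord in $N(\gamma)$ lies over some $(k,l)$ with $k\le i\le l$ or $k\le j\le l$. Hence $\sum_{\eta\in N(\gamma)}v_\eta\le8\|c\|$, and
$$\prod_{\eta\in N(\gamma)}h_\eta\le\exp(8\mathrm e\|c\|)\le\mathrm e.$$
Now apply parts 3) and 2) of Lemma 2.1, formula (5), and Prop. 1.5. ∎

**2.4. Remark.** At $q=1$ every covariance has a classical version. Nevertheless, by c), the set of $q$-classical negative correlations can only shrink as $q$ increases from $0$ towards $1$.

## 3. A criterion for all $q$

**3.1. Notation.** For $w$ with values in $[0,1]$ and finite $I\subset T$ put
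$$M_I(w):=\sum_\pi\prod_{(i,j)\in\pi}(-w_{ij}),$$
where $\pi$ runs over the non-crossing partial matchings of $I$, including the empty one. Let $\lambda(w)$ be the supremum of all $t$ such that $M_I(sw)>0$ for all $I$ and all $0\le s<t$.

We recall the Mayer expansion, see [SS]. For a symmetric array $W=(W_{kl})_{1\le k\ne l\le n}$ put
$$\phi(W):=(-1)^{n-1}\sum_G\prod_{\{k,l\}\in G}(W_{kl}-1),$$
where $G$ runs over the connected graphs on $\{1,\dots,n\}$. A gas with species $\gamma$, fugacities $\zeta_\gamma$ and symmetric interaction $W(\gamma,\eta)$ has the partition function
$$\Xi(\zeta)=\sum_{n\ge0}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}\prod_k\zeta_{\gamma_k}\prod_{k<l}W(\gamma_k,\gamma_l).$$
As formal series,
$$-\log\Xi(-\zeta)=\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}\phi\big((W(\gamma_k,\gamma_l))_{k,l}\big)\prod_k\zeta_{\gamma_k}.\tag{9}$$

The first part of the next lemma is the known alternating sign property, see [SS] and, for negative weights, [BC]. We include the proof, since negative values of $W$ matter for us.

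**3.2. Lemma.** *Let all $W_{kl}\in[-1,1]$.*

*1) We have $\phi(W)\ge0$, and $\phi$ is non-increasing in each entry.*

*2) Let $W^0$ have entries in $\{0,1\}$, and let $W_{kl}=1$ whenever $W^0_{kl}=1$. Then $\phi(W)\le2^{n-1}\phi(W^0)$.*

*Proof.* Fix a pair $k\neq l$. Let $W'$ arise from $W$ by replacing $W_{kl}$ by $1$. Let $W''$ arise by merging $k$ and $l$ into one index, with entries $W_{kj}W_{lj}$. Sorting the graphs by the presence of the edge $\{k,l\}$ gives
$$\phi(W)=\phi(W')+(1-W_{kl})\,\phi(W'').$$
If all entries equal $1$, then $\phi=1$ for $n=1$ and $\phi=0$ otherwise. Induction on $n$ and on the number of entries different from $1$ gives $\phi\ge0$. The identity then shows the monotonicity.

For 2), apply the identity to $W$ and $W^0$ at a pair with $W^0_{kl}=0$. Both operations preserve the hypothesis, and $1-W_{kl}\le2$. Induction on $n$ and on the number of zeros of $W^0$ finishes the proof. ∎

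**3.3. Theorem.** *Let $-1<q<1$.*

*1) If $-w$ is $q$-classical, then $\lambda(w)\ge1/4$.*

*2) If $\lambda(w)\ge9/(1-|q|)$, then every $c$ with $|c_{ij}|\le w_{ij}$ is $q$-classical.*

*Proof.* For chords of $I$, put $W^0(\gamma,\eta)=0$ if they cross or have a common endpoint, and $W^0(\gamma,\eta)=1$ otherwise. The corresponding partition function at $-sw$ is $M_I(sw)$. We call the series (9) for this gas, taken at $\zeta=sw$, the *hard-core series*. Its terms are non-negative.

1) By Theorem 2.2 we may assume $q\le0$. For $0\le s<1/4$ we have $\sqrt s\,L<1$. So the expectation of $\prod_{i\in I}(1+\sqrt s\,\tilde X_i)$ is positive.

By Definition 1.1 this expectation is $\Xi(-sw)$ for the following interaction $W$: it is $0$ for chords with a common endpoint, $q$ for crossing chords, and $1$ otherwise. By Lemma 3.2 and Pringsheim's theorem, the series (9) for $W$ converges at $\zeta=sw$ for all $s<1/4$. Since $W\le W^0$, it dominates the hard-core series. Hence the latter converges, and $M_I(sw)>0$.

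2) Sets with two points show that $w_{ij}\le1/9$. By Pringsheim's theorem, the hard-core series converges for $s<\lambda(w)$.

Euler's identity
$$\sum_m\frac{z^m}{(q;q)_m}=\exp\sum_{k\ge1}\frac{z^k}{k(1-q^k)}$$
shows that $B_q(y)$ is the partition function of a gas with species $(\gamma,k)\in\mathcal E\times\mathbb N$ and fugacities $(-y_\gamma)^k/(k(1-q^k))$. The interaction of $(\gamma,k)$ and $(\eta,l)$ is $q^{kl}$ if $\gamma$ and $\eta$ cross, and $1$ otherwise. In particular, it is $1$ whenever the underlying chords of $I$ have $W^0=1$.

Let $r<1$ and $|y_\gamma|\le rw_{ij}$ for $\gamma$ over $(i,j)$. The absolute values of the fugacities of all species over $(i,j)$ add up to at most
$$\frac{4rw_{ij}}{(1-|q|)(1-w_{ij})}\le\frac{9\,r\,w_{ij}}{2(1-|q|)}.$$
By part 2) of the lemma, the Mayer series of $B_q$ is dominated by the hard-core series at $s=9r/(1-|q|)<\lambda(w)$. So $B_q$ is the exponential of an absolutely convergent series on this polydisc, and has no zero there. Now use (5) and Prop. 1.5. ∎

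For stationary sequences the criterion becomes explicit.

**3.4. Theorem.** *Let $T=\mathbb Z$, $c_{ij}=c(j-i)$ and $S:=\sum_{n\ge1}(n+1)|c(n)|$.*

*1) If $S\le1/(8\mathrm e)$, then $c$ is $q$-classical for all $q\in(-1,1)$.*

*2) If $c(n)\le0$ for all $n\geq1$ and $c$ is $q$-classical for some $q\in(-1,1)$, then $S\le4$.*

*Proof.* Part 1) is Cor. 2.3.

For 2) we may assume $c\neq0$. Fix $0<s<1/4$ and put $w=s|c|$ and $M_n=M_{\{1,\dots,n\}}(w)$, so that $M_0=M_1=1$. By Theorem 3.3 all $M_n$ are positive.

Sort the matchings of $\{1,\dots,k+l\}$ by the outermost chord joining the first $k$ points to the others. This gives
$$M_{k+l}=M_kM_l-\sum_{i\le k<j}w(j-i)M_{i-1}M_{j-i-1}M_{k+l-j}\le M_kM_l.$$
By submultiplicativity, the radius of convergence $R$ of $M(z)=\sum M_nz^n$ satisfies $1/R=\inf_n M_n^{1/n}$. In particular, $R\ge1$.

Sorting by the partner of the last point gives
$$\frac1{M(z)}=1-z+\sum_{n\ge1}w(n)M_{n-1}z^{n+1}\qquad(0\le z<R).$$
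The left hand side is decreasing. Differentiating, we obtain
$$\sum_{n\ge1}(n+1)w(n)M_{n-1}z^n\le1\qquad(0\le z<R).$$
Thus $R<\infty$. Let $z\to R$ and use $M_{n-1}R^n\ge1$. This yields $sS\le1$. ∎

## 4. Perturbations of Markov processes

By [BKS, Prop. 3.9], a correlation $\rho$ is Markovian if and only if $\rho_{ik}=\rho_{ij}\rho_{jk}$ for all $i<j<k$. Such correlations need not be small, so the polydiscs of the preceding sections do not suffice.

**4.1. Theorem.** *For $-1<q<1$ and $0\le\theta<1$ there is a $\delta=\delta(q,\theta)>0$ such that the following holds on every linearly ordered set. If $\rho$ is Markovian with $|\rho_{ij}|\le\theta$ for all $i<j$, and if $\|c-\rho\|\le\delta$, then $c$ is $q$-classical.*

On a finite set, every Markov correlation is a limit of Markov correlations with $\theta<1$. So the case $c=\rho$ gives back [BKS, Cor. 4.5].

For the proof we may take $T=\{1,\dots,N\}$. Put $d=c-\rho$, fix $x\in[-L,L]^T$, and write $Z_I=Z_I(c;x)$ for intervals $I\subset T$. It suffices to prove $Z_T>0$, for then $Z_T$ is the required density. All constants will depend only on $q$ and $\theta$. We assume from the start that $\sqrt\theta+\sqrt\delta\le(1+\sqrt\theta)/2$, which also ensures $\max|c_{ij}|<1$.

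**4.2. Notations.** Write $\rho_{i,i+1}=s_it_i$ with real $s_i,t_i$ of modulus at most $\sqrt\theta$, and put $t_0=s_N=0$. For $0\le k\le N$, let $\mathcal H_k$ have the orthonormal basis consisting of $e$ and all $e_{ij}$ with $i\le k<j$. We call these vectors *letters* and their tensor products *words*. Words which differ in the multiplicity of some letter are orthogonal in the $q$-Fock space.

Put
$$\alpha_i=s_ie+\sum_{j>i}\operatorname{sgn}(d_{ij})|d_{ij}|^{1/2}e_{ij}\in\mathcal H_i,\qquad \beta_i=t_{i-1}e+\sum_{j<i}|d_{ji}|^{1/2}e_{ji}\in\mathcal H_{i-1}.$$
Let $A_i:\mathcal H_{i-1}\to\mathcal H_i$ multiply $e$ by $s_it_{i-1}$, kill the letters $e_{ji}$, and fix all other letters. Then
$$\langle\beta_j,A_{j-1}\cdots A_{i+1}\alpha_i\rangle=\rho_{ij}+d_{ij}=c_{ij}\qquad(i<j).\tag{10}$$
We define transfer operators $V_i:\mathcal F_q(\mathcal H_{i-1})\to\mathcal F_q(\mathcal H_i)$ by $V_i=V_i(\alpha_i,\beta_i)$, where
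$$V_i(\alpha,\beta):=\sum_{k,l\ge0}\frac{H_{k+l}(x_i)}{[k]!\,[l]!}\,a^*(\alpha)^k\,\mathcal F_q(A_i)\,a(\beta)^l.$$
For an interval $I$ put $V_I=V_{\max I}\cdots V_{\min I}$.

Let $\mathcal W_k$ be the kernel of $a(e)$ in $\mathcal F_q(\mathcal H_k)$. The map $e^{\otimes n}\otimes\xi\mapsto a^*(e)^n\xi$ is isometric by the $q$-relations, and onto by induction on the degree. We use it to identify
$$\mathcal F_q(\mathcal H_k)=\mathcal F_q(\mathbb Ce)\otimes\mathcal W_k.\tag{11}$$
Since $A_i^*e$ is a multiple of $e$, the operator $\mathcal F_q(A_i)$ restricts to a contraction $\Theta_i:\mathcal W_{i-1}\to\mathcal W_i$. Finally, put
$$u_i=\sum_n\frac{s_i^nH_n(x_i)}{[n]!}e^{\otimes n},\qquad v_i=\sum_n\frac{t_{i-1}^nH_n(x_i)}{[n]!}e^{\otimes n}.$$

**4.3. Lemma.** *1) On the set $\|\alpha\|,\|\beta\|\le(1+\sqrt\theta)/2$, the function $V_i(\alpha,\beta)$ and its first and second derivatives are bounded in norm by a constant $K\geq 1$.*

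*2) We have $\langle\Omega,V_I\Omega\rangle=Z_I$.*

*3) If $d=0$, then $V_i=|u_i\rangle\langle v_i|\otimes\Theta_i$.*

*Proof.* 1) The decomposition (11), applied to an arbitrary unit vector in place of $e$, gives
$$\|a^*(\alpha)^k\|^2=\|\alpha\|^{2k}\sup_n\frac{[n+k]!}{[n]!}\le\text{const}\cdot\|\alpha\|^{2k}(1-q)^{-k}.$$
By (2), the $(k,l)$-term of the series has norm at most $\text{const}\cdot(k+l+1)\|\alpha\|^k\|\beta\|^l$. The sum is therefore holomorphic in $\alpha$, antiholomorphic in $\beta$, and bounded on balls of radius less than $1$. Cauchy's estimates give the assertion.

2) Expand the product and move all annihilation operators to the right. By (10), one obtains the same sum over pairings as for the vacuum expectation of the decreasing product of the $a^*(f_i)^{k_i}a(f_i)^{l_i}$ with $\langle f_i,f_j\rangle=c_{ij}$. By (1) and (3), which are polynomial identities in $c$, the terms with $k_i+l_i=n_i$ add up to $\mu_I(c;n)\prod_i H_{n_i}(x_i)/[n_i]!$.

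3) In (11), the operators $a(e)$ and $a^*(e)$ act on the first factor, and $\mathcal F_q(A_i)=\mathcal F_q(s_it_{i-1})\otimes\Theta_i$. By (1), the matrix element of the first factor of $V_i$ between $e^{\otimes m}$ and $e^{\otimes n}$ is
$$s_i^mt_{i-1}^n\sum_k\frac{H_k(x_i)}{[k]!}\int H_kH_mH_n\,d\nu_q=s_i^mt_{i-1}^nH_m(x_i)H_n(x_i).$$
This is the corresponding matrix element of $|u_i\rangle\langle v_i|$. ∎

*Proof of Theorem 4.1.* Choose $0<\kappa\le1\le\Lambda$ with $\kappa\le p_r(\cdot,\cdot)\le\Lambda$ for $|r|\le\theta$. Then
$$\|u_i\|^2,\|v_i\|^2\le\Lambda,\qquad\langle v_{i+1},u_i\rangle\ge\kappa,\qquad\langle\Omega,u_i\rangle=\langle v_i,\Omega\rangle=1.$$
We say that the letter $e_{jk}$ *passes* $I$ if $j<\min I$ and $k>\max I$. Let $\Pi_I$ be the orthogonal projection onto the closed span of the words in such letters, including $\Omega$. Put
$$U_I=|u_{\max I}\rangle\langle v_{\min I}|\otimes\Theta_{\max I}\cdots\Theta_{\min I},\qquad \hat U_I=|u_{\max I}\rangle\langle v_{\min I}|\otimes\Pi_I.$$
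Both operators have norm at most $\Lambda$ and vacuum expectation $1$. The product of the $A_i$, $i\in I$, fixes the passing letters, multiplies $e$ by a number of modulus at most $\theta^{|I|}$, and kills the other letters. Hence
$$\|U_I-\hat U_I\|\le\Lambda\theta^{|I|}.$$

Put $\tau=\kappa/(6\Lambda)$. We shall prove by induction on $|I|$, simultaneously for all $d$ with $\|d\|\le\delta$, that
$$Z_I>0\qquad\text{and}\qquad\|V_I-Z_IU_I\|\le\tau Z_I.\tag{12}$$
Note that (12) implies $\|V_I\|\le2\Lambda Z_I$.

*a) Choice of the constants.* Put $C=16K\Lambda^2/\kappa^2$. Choose $\varepsilon>0$ with
$$(1+\Lambda)(48\Lambda^2\kappa^{-2}+1)\varepsilon+\varepsilon\le\tau,$$
and then $\ell\geq1$ with $\Lambda\theta^\ell\le\varepsilon$.

For $d=0$, the lemma gives $V_I=Z_IU_I$ and $Z_I\ge\kappa^{|I|-1}$. By part 1) of the lemma we can therefore choose $\delta$ so small that
$$Z_I>0,\qquad\|V_I-Z_IU_I\|\le\varepsilon Z_I\qquad\text{for }|I|\le2\ell.\tag{13}$$
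We also require $\exp(2C^2\delta)-1\le\varepsilon^2$.

From now on let $|I|>2\ell$, and assume (12) for all shorter intervals.

*b) Gluing.* Let $J<J'$ be adjacent intervals, both shorter than $I$. Since $\langle\Omega,U_{J'}U_J\Omega\rangle\ge\kappa$, we get
$$Z_{J\cup J'}=\langle\Omega,V_{J'}V_J\Omega\rangle\ge(\kappa-2\Lambda\tau-\tau^2)Z_JZ_{J'}\ge\frac\kappa2\,Z_JZ_{J'}.\tag{14}$$
In particular, $Z_I>0$.

*c) Removing the chords which leave $I$.* Let $d^\circ$ agree with $d$ on the chords of $I$ and vanish on all others. We mark the corresponding objects by $\circ$. The induction hypothesis applies to $d^\circ$, and $Z_J$ and $U_J$ are unchanged for $J\subset I$. We have
$$\sum_{i\in I}\|\alpha_i-\alpha_i^\circ\|^2\le\delta,\qquad\sum_{i\in I}\|\beta_i-\beta_i^\circ\|^2\le\delta.\tag{15}$$

Write $V_i=V_i^{00}+V_i^{10}+V_i^{01}+V_i^{11}$, where
$$V_i^{00}=V_i^\circ,\qquad V_i^{10}=V_i(\alpha_i,\beta_i^\circ)-V_i^\circ,\qquad V_i^{01}=V_i(\alpha_i^\circ,\beta_i)-V_i^\circ.$$
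By the lemma,
$$\|V_i^{kl}\|\le K\|\alpha_i-\alpha_i^\circ\|^k\|\beta_i-\beta_i^\circ\|^l.$$
Multiplying out gives $V_I=\sum_{P,Q\subset I}V^{P,Q}$. Here $P$ is the set of places where the first upper index is $1$, and $Q$ is the set where the second one is $1$. Thus $V^{\emptyset,\emptyset}=V_I^\circ$.

These operators are the entries of a block matrix, for the following reasons.

- A letter $e_{ij}$ with $i\in I$ and $j>\max I$ can be created only at step $i$, and it is not removed within $I$. So in every word in the range of $V^{P,Q}$, the set of $i\in I$ for which such a letter occurs is exactly $P$.
- A letter $e_{ji}$ with $j<\min I$ and $i\in I$ is untouched before step $i$. There $V_i^{k0}$ kills the words containing such a letter, and $V_i^{k1}$ kills the words containing none. So $V^{P,Q}$ vanishes on a word unless the set of $i\in I$ for which such a letter occurs is exactly $Q$.

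Consequently
$$\|V_I-V_I^\circ\|^2\le\sum_{(P,Q)\ne(\emptyset,\emptyset)}\|V^{P,Q}\|^2.$$

Let $m=|P\cup Q|\ge1$. The complement of $P\cup Q$ in $I$ consists of at most $m+1$ intervals $J$, and $\|V_J^\circ\|\le2\Lambda Z_J$ for each of them. Since $Z_{\{i\}}=1$, at most $2m$ applications of (14) give $\prod_JZ_J\le(2/\kappa)^{2m}Z_I$. Thus
$$\|V^{P,Q}\|\le Z_I\prod_{i\in P}C\|\alpha_i-\alpha_i^\circ\|\prod_{i\in Q}C\|\beta_i-\beta_i^\circ\|.$$
Summing the squares and using (15), we obtain
$$\|V_I-V_I^\circ\|\le\big(\exp(2C^2\delta)-1\big)^{1/2}Z_I\le\varepsilon Z_I.\tag{16}$$

*d) The two ends of $I$.* Split $I$ into consecutive intervals $I_1<I_2<I_3$ with $|I_1|=|I_3|=\ell$. By (13) and the choice of $\ell$,
$$\|V_{I_k}^\circ-Z_{I_k}\hat U_{I_k}\|\le2\varepsilon Z_{I_k}\qquad(k=1,3).$$
Together with (14) this gives
$$\|V_I^\circ-Z_{I_1}Z_{I_3}\,\hat U_{I_3}V^\circ_{I_2}\hat U_{I_1}\|\le12\Lambda^2\varepsilon\,Z_{I_1}Z_{I_2}Z_{I_3}\le48\Lambda^2\kappa^{-2}\varepsilon\,Z_I.\tag{17}$$

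We claim that
$$\hat U_{I_3}V^\circ_{I_2}\hat U_{I_1}=\langle v_{\min I_3},V^\circ_{I_2}u_{\max I_1}\rangle\,\hat U_I.$$
Indeed, the range of $\hat U_{I_1}$ is spanned by vectors $u_{\max I_1}\otimes\xi$, where $\xi$ is a word in letters passing $I_1$. No annihilation operator in $V^\circ_{I_2}$ acts on these letters. So $V^\circ_{I_2}$ maps this vector to the concatenation of $V^\circ_{I_2}u_{\max I_1}$ and $\xi$ if all letters of $\xi$ pass $I_2$, and to $0$ otherwise.

The vector $V^\circ_{I_2}u_{\max I_1}$ involves only $e$ and letters $e_{jk}$ with $k\in I_3$. All words containing a letter of the latter kind are killed by $\hat U_{I_3}$. What remains is the component in $\mathcal F_q(\mathbb Ce)$, followed by $\xi$, provided that all letters of $\xi$ pass $I$. This proves the claim.

By (16) and (17) there is thus a scalar $\sigma$ with
$$\|V_I-\sigma\hat U_I\|\le\varepsilon'Z_I,\qquad\varepsilon':=(48\Lambda^2\kappa^{-2}+1)\varepsilon.$$
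Taking vacuum expectations gives $|Z_I-\sigma|\le\varepsilon'Z_I$. Hence
$$\|V_I-Z_IU_I\|\le\big((1+\Lambda)\varepsilon'+\varepsilon\big)Z_I\le\tau Z_I.$$
This proves (12), and with it the theorem. ∎

The decay required in Theorem 4.1 is optimal at every non-degenerate stationary Markov sequence.

**4.4. Corollary.** *Let $-1<q,\theta<1$, and let $w(n)>0$ be non-increasing with $\theta^n/w(n)\to0$. The following statements are equivalent.*

*a) There is a $\delta>0$ such that every stationary $q$-Gaussian sequence whose correlation satisfies $|c(n)-\theta^n|\le\delta w(n)$ for all $n\geq1$ has a classical version.*

*b) $\sum_n n\,w(n)<\infty$.*

*In particular, for $w(n)=n^{-\gamma}$ statement a) holds exactly if $\gamma>2$.*

*Proof.* By Theorem 4.1, b) implies a).

Suppose that b) fails, and let $\delta>0$. Take $k$ so large that $|\theta|^n\le\delta w(n)/2$ for $n\ge k$. By monotonicity, $\sum_m m\,w(km)=\infty$. So there is a finitely supported sequence $v$, vanishing for $m<k$, with
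$$0\le v(m)\le\delta w(km)/2,\qquad\sum_m(m+1)v(m)=5.$$
Put $c(km)=-v(m)$ for $m\geq1$, and $c(n)=\theta^n$ if $k$ does not divide $n$. Then $|c(n)-\theta^n|\le\delta w(n)$, and
$$\sum_n|c(n)-\theta^n|\le\frac5k+\frac{|\theta|^k}{1-|\theta|}.$$
The Fourier series $\sum_{n\in\mathbb Z}\theta^{|n|}\mathrm e^{\mathrm in\varphi}$ is at least $(1-|\theta|)/(1+|\theta|)$. Hence $c$ is the correlation of a stationary sequence when $k$ is large. By Theorem 3.4, its restriction to $k\mathbb Z$ is not $q$-classical. ∎

## 5. Examples

**5.1. Example: free moving averages.** Let $q=0$, $T=\mathbb Z$, and $c(n)=0$ for $n\ge2$. This defines a free Gaussian process whenever $|c(1)|\le1/2$. We claim that it has a classical version if and only if
$$|c(1)|\le3-2\sqrt2.$$

By Remark 1.2 we may assume $c(1)\le0$, and we apply Theorem 2.2 to the sets $\{1,\dots,N\}$. The function $g_I$ factorizes over the maximal intervals in $I$, so only intervals have to be considered. Put $z=r|c(1)|$. Since $G_n=n+1$, an interval of length $N$ gives
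$$g_N=\sum_{m_1,\dots,m_{N-1}}(-z)^{m_1+\dots+m_{N-1}}\prod_{i=1}^N(m_{i-1}+m_i+1),\qquad m_0=m_N=0.$$
The sums $\sigma_k=\sum_m(2m+1)^k(-z)^m$ are
$$\sigma_0=\frac1{1+z},\qquad\sigma_1=\frac{1-z}{(1+z)^2},\qquad\sigma_2=\frac{1-6z+z^2}{(1+z)^3}.$$
Write $m+m'+1=\frac12\big((2m+1)+(2m'+1)\big)$ and sum over the $m_i$ successively. This gives
$$g_N=2^{-N}\begin{pmatrix}1&1\end{pmatrix}\begin{pmatrix}\sigma_1&\sigma_2\\ \sigma_0&\sigma_1\end{pmatrix}^{N-1}\begin{pmatrix}1\\1\end{pmatrix}.$$
For $z\le3-2\sqrt2$ we have $\sigma_2\ge0$, so all $g_N$ are positive. For larger $z$ the eigenvalues $\sigma_1\pm\sqrt{\sigma_0\sigma_2}$ are not real. Since $g_1=1$, some $g_N$ is then negative. This proves the claim.

**5.2. Example: fractional noise.** The increments of fractional $q$-Brownian motion with Hurst index $0<H<1/2$ have the correlation
$$c(n)=\tfrac12\big((n+1)^{2H}-2n^{2H}+(n-1)^{2H}\big).$$
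It is negative and of order $n^{2H-2}$, so $S=\infty$. By Theorem 3.4 there is no classical version, for any $q\in(-1,1)$. The same holds for $rc$ with any $0<r<1$, that is, after adding arbitrarily strong $q$-Gaussian white noise.

On the other hand, let $k$ be given. By Cor. 2.3, for small $r$ every set of $k$ variables with correlation $rc$ does have a classical version. So no condition involving a bounded number of times can characterize the existence of classical versions.

**5.3. Example: slow sampling.** Consider a stationary $q$-Gaussian process on $\mathbb R$ with $|c(t)|\le v(t)$, where $v$ is bounded, non-increasing and $\int_0^\infty t\,v(t)\,dt<\infty$. Then $\sum_n(n+1)v(nh)\to0$ as $h\to\infty$. By Theorem 3.4, the restriction of the process to $h\mathbb Z$ has a classical version for all large $h$, and the bound on $h$ does not depend on $q$.

**5.4. Open Problems.** 1) For $-1<q<0$ we know the comparison between $-w$ and the functions $c$ with $|c|\le w$ only up to the constant factor in Theorem 3.3. Does it hold without loss, as in Theorem 2.2?

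2) Our necessary conditions concern correlations which become non-positive after changing the signs of some variables. Which positive stationary correlations with $\sum n\,c(n)=\infty$ are $q$-classical?
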